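\RequirePackage{amsmath}
\documentclass[11pt,envcountsame]{llncs}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand\sd{\mathbin{\triangle}}

\title{Simpler Minimization of Tardy Processing Time\\ on a Single Machine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The $1||\sum p_jU_j$ problem asks for a single machine schedule in which the tardy
jobs have the least possible total processing time. Bringmann, Fischer, Hermelin,
Shabtay, and Wellnitz showed that it can be solved in $\tilde O(P^{7/4})$
time\footnote{The notation $\tilde O(\cdot)$ hides polylogarithmic factors.}, where
$P$ is the sum of all processing times. Their proof uses a fast algorithm for skewed
convolution. The simplest later proof, due to Fischer and Wennmann, achieves
$\tilde O(P)$ time using a data structure for dynamic strings.

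We give a short, self-contained proof that needs neither tool, and that yields a
deterministic algorithm running in $O(P)$ time. The algorithm uses only arrays and
lists. It rests on the fact that any two operators of the form
$X\mapsto X\sd(X+p)$ commute.
\end{abstract}

\section{Introduction}

An instance of $1||\sum p_jU_j$ consists of jobs $J=\{1,\ldots,n\}$, each with an
integer \emph{processing time} $p_j\ge 1$ and an integer \emph{due date} $d_j\ge 0$.
A \emph{schedule} runs the jobs one after another in some order, starting at time $0$.
Job $j$ is \emph{early} if its completion time $C_j$ is at most $d_j$, and
\emph{tardy} if not. We seek a schedule that minimizes the sum of $p_j$ over all
tardy jobs $j$. For $E\subseteq J$ we write $p(E)=\sum_{j\in E}p_j$, and we put
$P=p(J)$, so that $n\le P$.

When all due dates coincide this is Subset Sum. The problem is therefore NP-hard, and
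we measure running times in terms of $P$, on the usual word RAM.

\subsection{State of the Art}

The dynamic program of Lawler and Moore~\cite{LM} takes $O(P\cdot n)$ time, which may
be quadratic in $P$. The first truly subquadratic bound is the main theorem of
Bringmann \emph{et al.}

\begin{theorem}[\cite{BFHSW}]\label{thm:old}
$1||\sum p_jU_j$ has a deterministic algorithm with running time $\tilde O(P^{7/4})$.
\end{theorem}

Their proof reduces the problem to $(\max,\min)$-Skewed-Convolution, which they solve
through $(\max,\min)$-Convolution and hence through the fast Fourier transform. Klein,
Polak, and Rohwedder~\cite{KPR} simplified the convolution algorithm and lowered the
exponent to $5/3$. Schieber and Sitaraman~\cite{SS} refined the reduction and reached
$7/5$. Fischer and Wennmann then dispensed with convolutions, and gave what is to our
knowledge the simplest proof of Theorem~\ref{thm:old} so far.

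\begin{theorem}[\cite{FW}]\label{thm:FW}
$1||\sum p_jU_j$ has a randomized algorithm with running time $O(P\log P)$, and a
deterministic algorithm with running time $O(P\log^{1+o(1)}P)$.
\end{theorem}

Their argument has two parts. A short count shows that the table of Lawler and Moore
changes only $O(P)$ times. The harder part is to \emph{find} these changes. For this
they encode the table as a string and, following work on Modular Subset
Sum~\cite{ABB,CI}, invoke data structures that maintain strings under splitting,
concatenation, and longest common prefix queries~\cite{GKKLS,KK}. Rolling hashes are a
lighter tool for such tasks~\cite{ABB}, but they need randomness. This leads to the
following question:
\begin{quote}
\centering
``\emph{Can the changes be found deterministically, using nothing but arrays and
lists?}''
\end{quote}

\subsection{Our Results}

We show that they can, and that doing so also removes the logarithmic factors.

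\begin{theorem}\label{thm:main}
$1||\sum p_jU_j$ has a deterministic algorithm with running time $O(P)$.
\end{theorem}

Theorem~\ref{thm:main} implies Theorems~\ref{thm:old} and~\ref{thm:FW}. It also implies
the second bound of~\cite{BFHSW}, namely $\tilde O(\min\{P\cdot D_\#,P+D\})$, where
$D_\#$ and $D$ are the number and the sum of the distinct due dates. Apart from
counting sort, everything we use is proved below.

The idea is as follows. To process job $j$, we need the positions at which the table
differs from its shift by $p_j$. Split these positions into maximal arithmetic
progressions whose step is the processing time $p_{j-1}$ of the \emph{previous} job.
Each progression then starts at a position found for the previous job, plus one of four
offsets. So we try all these starting points and walk.

Several ingredients come from earlier work. Lemma~\ref{lem:LM} is due to Lawler and
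Moore~\cite{LM}. Lemma~\ref{lem:size} is the count of Fischer and Wennmann~\cite{FW},
combined with an observation of Axiotis \emph{et al.}~\cite{ABJTW} on symmetric
differences. The principle of passing from one shift to the next appears in the recent
linear-time algorithm of Le and Le~\cite{LL} for Modular Subset Sum, which already
gives $O(P)$ time for a single due date (take the modulus $P+1$). They store the
attainable sums as an ordered list of progressions, rebuild this list when the step
changes, and bound the cost of sorting by a separate argument. Our contribution is
Lemma~\ref{lem:start} and the walk based on it, which accommodate due dates and never
keep the sums in sorted order.

\subsection{Roadmap}

Section~\ref{sec:prelim} recalls the dynamic program and defines the boundary of a
set. Section~\ref{sec:alg} gives the algorithm and derives Theorem~\ref{thm:main} from
two lemmas on boundaries, which are proved in Section~\ref{sec:lemmas}.
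Section~\ref{sec:discussion} contains closing remarks.

\section{Preliminaries}\label{sec:prelim}

No job completes after time $P$, so we may replace each $d_j$ by $\min\{d_j,P\}$. After
a counting sort, which takes $O(P)$ time, we may thus assume that
$d_1\le\cdots\le d_n$. For finite sets of integers $X$ and $Y$ and an integer $p$, we
write $X+p=\{x+p:x\in X\}$ and $X\oplus Y=\{x+y:x\in X,\ y\in Y\}$, and we denote the
symmetric difference of $X$ and $Y$ by $X\sd Y$.

\paragraph*{The Dynamic Program.}
Define sets $S_0\subseteq\cdots\subseteq S_n\subseteq\{0,\ldots,P\}$ by $S_0=\{0\}$ and
\begin{equation}\label{eq:LM}
S_j=S_{j-1}\cup\{x\in S_{j-1}+p_j : x\le d_j\}.
\end{equation}

\begin{lemma}[\cite{LM}]\label{lem:LM}
The minimum total processing time of tardy jobs equals $P-\max S_n$.
\end{lemma}

\begin{proof}
Call $E\subseteq J$ \emph{feasible} if $p(E\cap\{1,\ldots,j\})\le d_j$ for all
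$j\in E$. If the jobs of a feasible set are run first, in order of index, they are all
early. Conversely, the set $E$ of early jobs of any schedule is feasible: for $j\in E$,
the job $k$ of $E\cap\{1,\ldots,j\}$ that completes last gives
$p(E\cap\{1,\ldots,j\})\le C_k\le d_k\le d_j$. Hence the optimum is $P-\max p(E)$,
taken over feasible $E$.

A set $E$ with largest element $j$ is feasible exactly when $E\setminus\{j\}$ is
feasible and $p(E)\le d_j$. By induction, $S_j$ is therefore the set of values $p(E)$
of the feasible sets $E\subseteq\{1,\ldots,j\}$. \qed
\end{proof}

\paragraph*{Boundaries.}
The one primitive of our algorithm compares a set with a shifted copy of itself.

\begin{definition}[Boundary]
The \emph{$p$-boundary} of $X$ is $\partial_pX=X\sd(X+p)$. That is, $x\in\partial_pX$
if and only if exactly one of $x$ and $x-p$ lies in $X$.
\end{definition}

For $j\in J$, let $B_j=\partial_{p_j}S_{j-1}\subseteq\{0,\ldots,P\}$. The sets $B_j$
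and $S_{j-1}+p_j$ have the same elements outside $S_{j-1}$, so~\eqref{eq:LM} can be
rewritten as
\begin{equation}\label{eq:update}
S_j=S_{j-1}\cup\{x\in B_j : x\le d_j\}.
\end{equation}
In order to treat the first job like the others, we also set $p_0=1$ and $B_0=\{0\}$.

\section{Algorithm via Boundaries}\label{sec:alg}

By~\eqref{eq:update}, it is enough to list $B_1,\ldots,B_n$ in turn. We need two facts
about these sets, whose proofs we defer to the next section. The first says that they
are small, and the second says where to look for them.

\begin{lemma}\label{lem:size}
$\sum_{j=1}^n|B_j|\le 4P$.
\end{lemma}

\begin{lemma}\label{lem:start}
Let $j\in J$, $p=p_j$, and $q=p_{j-1}$. If $x\in B_j$ and $x-q\notin B_j$, then
\[
x\in B_{j-1}\oplus\{0,\,p,\,q,\,p+q\}.
\]
\end{lemma}

Algorithm~\ref{alg} starts at each point named in Lemma~\ref{lem:start}, and walks in
steps of $q$ for as long as it meets new elements of $B_j$.

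\begin{algorithm}[h]
\caption{\textsc{BoundaryScheduler}($J$), for jobs with $d_1\le\cdots\le d_n$}
\label{alg}
\begin{algorithmic}[1]
\State $S\gets\{0\}$, \ $L_0\gets\{0\}$, \ $p_0\gets 1$.
\For{$j=1,\ldots,n$}
  \State $p\gets p_j$, \ $q\gets p_{j-1}$, \ $L_j\gets\emptyset$.
  \For{each $y\in L_{j-1}$ and each $s\in\{0,p,q,p+q\}$}
    \State $x\gets y+s$.
    \While{$x\notin L_j$ and exactly one of $x$ and $x-p$ lies in $S$}\label{ln:test}
      \State Add $x$ to $L_j$, then set $x\gets x+q$.
    \EndWhile
  \EndFor
  \State Add to $S$ every $x\in L_j$ with $x\le d_j$.\label{ln:update}
\EndFor
\State Return $P-\max S$.
\end{algorithmic}
\end{algorithm}

For example, take processing times $1,1,1,10$ and large due dates. Then $B_3=\{0,3\}$
and $B_4=\{0,1,2,3,10,11,12,13\}$. The starting points in round $4$ are
$\{0,3\}\oplus\{0,1,10,11\}$, and the remaining elements $2$ and $12$ are found by
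walking.

\begin{proof}[of Theorem~\ref{thm:main}]
We show by induction that $L_j=B_j$ and $S=S_j$ after round $j$; the output is then
correct by Lemma~\ref{lem:LM}. The claim holds for $j=0$. In round $j\ge1$ we have
$S=S_{j-1}$ until step~\ref{ln:update}. So only elements of $B_j$ enter $L_j$, and every
element of $B_j$ that is tested in step~\ref{ln:test} ends up in $L_j$. Suppose that
some $x\in B_j$ is never tested in this round, and take the smallest such $x$. If
$x-q\in B_j$, then $x-q$ was added to $L_j$, and $x$ was tested immediately afterwards.
If $x-q\notin B_j$, then by Lemma~\ref{lem:start} the number $x$ is one of the starting
points $y+s$, and again it was tested. Both cases are contradictory, so $L_j=B_j$.
Step~\ref{ln:update} now gives $S=S_j$ by~\eqref{eq:update}.

We turn to the running time. All numbers looked up lie in $\{-P,\ldots,3P\}$. We store
$S$ as a Boolean array over this range, and each $L_j$ as a list. A second array holds,
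for each $x$, the last $j$ for which $x$ was added to $L_j$. A test or an insertion
then takes constant time. In round $j$, the test in step~\ref{ln:test} succeeds $|B_j|$
times, and it fails once for each pair $(y,s)$, that is, at most $4|B_{j-1}|$ times.
Step~\ref{ln:update} scans $L_j$ once. Including the initialization and the final scan
of $S$, the total time is $O(P+\sum_{j=0}^n|B_j|)$, which is $O(P)$ by
Lemma~\ref{lem:size}.

To obtain a schedule, record for each $x>0$ the round $j$ in which it first enters $S$.
By~\eqref{eq:LM} we have $x\le d_j$ and $x-p_j\in S_{j-1}$. Starting from $x=\max S$,
run this job $j$ during $[x-p_j,x]$, replace $x$ by $x-p_j$, and repeat until $x=0$.
The chosen jobs have strictly decreasing indices, are all early, and have total
processing time $\max S$. Running the other jobs after them gives an optimal schedule
in $O(n)$ further time. \qed
\end{proof}

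\section{Size and Location of Boundaries}\label{sec:lemmas}

We now supply the two deferred proofs.

\begin{proof}[of Lemma~\ref{lem:size}]
The sets $S_{j-1}$ and $S_{j-1}+p_j$ have equal size, so
$|B_j|=2\,|(S_{j-1}+p_j)\setminus S_{j-1}|$. As the due dates are sorted, we have
$\max S_{j-1}\le d_j$. Hence each element of $(S_{j-1}+p_j)\setminus S_{j-1}$ lies in
$S_j\setminus S_{j-1}$ or in $\{d_j+1,\ldots,d_j+p_j\}$. It follows that
\[
\sum_{j=1}^n|B_j|\;\le\;2\sum_{j=1}^n\bigl(|S_j|-|S_{j-1}|+p_j\bigr)
\;=\;2\,(|S_n|-1+P),
\]
and this is at most $4P$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:start}]
Let $S=S_{j-1}$. We first check that $\partial_qS\subseteq B_{j-1}\oplus\{0,q\}$. For
$j=1$ both sides equal $\{0,1\}$. For $j\ge2$, equation~\eqref{eq:update} gives
$S=S_{j-2}\sd N$ for some $N\subseteq B_{j-1}$, and so
\[
\partial_qS\;=\;\partial_qS_{j-2}\sd\partial_qN
\;=\;B_{j-1}\sd N\sd(N+q)\;\subseteq\;B_{j-1}\oplus\{0,q\}.
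\]
Next, $\partial_q\partial_pS=\partial_p\partial_qS$, since both sets equal
$S\sd(S+p)\sd(S+q)\sd(S+p+q)$. Therefore, if $x\in B_j$ and $x-q\notin B_j$, then
\[
x\in\partial_qB_j\;=\;\partial_q\partial_pS\;=\;\partial_p\partial_qS
\;\subseteq\;(\partial_qS)\oplus\{0,p\}\;\subseteq\;B_{j-1}\oplus\{0,p,q,p+q\},
\]
as required. \qed
\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

We have seen that the recurrence of Lawler and Moore can be evaluated in $O(P)$ time,
because the boundary computed for one job shows where the boundary for the next job
begins. We close with three questions.
\begin{itemize}
\item \emph{Small due dates:} Lemma~\ref{lem:size} charges $p_j$ to job $j$ for the sums
that overshoot its due date. Thus our analysis does not give the bound
$O(n+\max_jd_j)$. Can an equally elementary algorithm achieve it?

\medskip
\item \emph{Skewed convolutions:} Our proof bypasses
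$(\max,\min)$-Skewed-Convolution and gives no algorithm for it. Can the exponent $5/3$
of~\cite{KPR} for that problem be lowered to $3/2$, as asked in~\cite{BFHSW}?

\medskip
\item \emph{Other scheduling problems:} The proof of Lemma~\ref{lem:start} uses only
that each update changes the table inside the current boundary. It does not depend on
the order of the jobs, or on the rule that selects the changes. Which other scheduling
problems have dynamic programs of this form?
\end{itemize}

\end{document}
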